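\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[a4paper]{geometry}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bE}{\mathbb E}
\newcommand{\hil}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\hU}{\widehat U}
\newcommand{\bU}{\mathbf U}
\newcommand{\bhU}{\widehat{\mathbf U}}
\newcommand{\bT}{\mathbf T}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\slim}{s-lim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{Interface Currents for Imperfect Chirality in the Chalker--Coddington Model: the Exponents $1$, $4/3$ and $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

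\begin{document}
\maketitle

\begin{abstract}
We consider Chalker--Coddington models which approach opposite chiralities at the two ends of one horizontal line and are arbitrary elsewhere. The absolutely continuous spectrum is known to fill the circle if the deviations from pure chirality on this line are summable. We show that arbitrarily weak independent phase disorder on a single row of links relaxes this condition to $\ell^{4/3}$, and that disorder with a smooth positive density relaxes it to $\ell^2$. All three exponents are optimal. For rotation invariant disorder we also prove asymptotic completeness and determine the whole absolutely continuous part.
\end{abstract}

\section{Introduction}

A Chalker--Coddington (CC) model \cite{CC} is a unitary $U$ on $\hil=\ell^2(\bZ^2)$. The basis vectors $\ket{j,k}$ are its links. Each node $(j,2k)$ carries a matrix
\[
S_{j,2k}=q\begin{pmatrix}r&-t\\ \bar t&\bar r\end{pmatrix},\qquad |q|=1,\quad |r|^2+|t|^2=1,
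\]
with $q,r,t$ depending on the node, and
\begin{equation}\label{eq:U}
\begin{aligned}
\begin{pmatrix}U\ket{2j,2k}\\ U\ket{2j+1,2k-1}\end{pmatrix}&=S_{2j,2k}\begin{pmatrix}\ket{2j,2k-1}\\ \ket{2j+1,2k}\end{pmatrix},\\
\begin{pmatrix}U\ket{2j+1,2k}\\ U\ket{2j+2,2k+1}\end{pmatrix}&=S_{2j+1,2k}\begin{pmatrix}\ket{2j+2,2k}\\ \ket{2j+1,2k+1}\end{pmatrix}.
\end{aligned}
\end{equation}

Asch, Bourget and Joye \cite{ABJ1} proved that $\sigma_{ac}(U)=\bS^1$ whenever $r=0$ on a left half-plane and $t=0$ on a right half-plane. In \cite[Theorem 2.1]{ABJ2} they extended this to all unitaries with a trace class flux of non-zero index. For a horizontal cut their criterion reads $\kappa\in\ell^1$, where
\begin{equation}\label{eq:kappa}
\kappa_j:=|r_{2j,0}|\quad(j<0),\qquad \kappa_j:=|t_{2j+1,0}|\quad(j\ge0)
\end{equation}
are the \emph{leaks}. Nothing is required of the other matrices.

We determine how much leakage the interface current tolerates. Put independent random phases with law $\mu$ on one row $\Gamma$ of links along the cut, and leave the rest of the network arbitrary. Then $\kappa\in\ell^p$ forces $\sigma_{ac}=\bS^1$ almost surely for the following values of $p$.
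\begin{center}
\begin{tabular}{l|c|l}
law of the phases&$p$&sufficiency\\ \hline
with an atom, for instance no disorder&$1$&\cite{ABJ2}\\
density of bounded variation, vanishing on an arc&$4/3$&Theorem \ref{thm:main}(a)\\
strictly positive $C^2$ density&$2$&Theorem \ref{thm:main}(b)
\end{tabular}
\end{center}
For every law in the table the exponent is optimal: beyond it there are CC models without any absolutely continuous spectrum (Theorem \ref{thm:sharp}). The second row includes the uniform law on an arbitrarily short arc. The optimality of the first row shows that asymptotically pure chirality, even if uniform along the interface, does not by itself protect the absolutely continuous spectrum.

The value $4/3$ has a heuristic explanation. A wave of intensity $w$ on $N$ weakly random links keeps its phase if $Nw^2\lesssim1$. In that case $N$ leaks of size $\kappa$ can add up coherently to the amplitude $N\kappa\sqrt w\approx N^{3/4}\kappa$.

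Section \ref{sec:rot} treats disorder which is invariant under a common rotation of the phases on one side of the cut, such as that of \cite{CC}. For $\kappa\in\ell^2$ we prove existence and completeness of the wave operators relative to the model without leaks, and we find a perfectly transmitted channel.

Our positive results also hold when all links carry independent phases. The counterexample beyond $4/3$, however, uses that only $\Gamma$ is random. For weak disorder on every link we only locate the critical exponent in $[4/3,2]$.

Square summable conditions are known in related problems. Denisov \cite{D} treats off-diagonal Hilbert--Schmidt couplings under a spectral separation hypothesis. Breuer and Last \cite{BL} and Bourget, Moreno, Sadel and Taarabt \cite{BMST} treat random Hilbert--Schmidt perturbations of one-dimensional operators with bounded transfer matrices. In another direction, Becker and Yang \cite{BY} obtain absolutely continuous edge spectrum for Hamiltonians with a localised bulk by reduction to the trace class criterion. Here the two sides of the cut satisfy no spectral or localisation hypothesis.

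\section{Properties of the cut}

Multiplying $U$ on the left by a diagonal unitary gives a CC model with the same moduli $|r|,|t|$. We call this putting phases on the links. Integrals over $\bS^1$ refer to normalised Lebesgue measure, and $S$ denotes the bilateral shift of multiplicity one.

\subsection{Closing the leaks}

Let $Q$ be the projection onto the links in
\[
G:=\{(j,k):k\ge1\}\cup\{(j,0):j<0\},
\]
and put $Q^\perp=1-Q$ and $e=\ket{0,0}$. Define nodes $\nu_j$ and links $i_j,o_j$ by
\[
\begin{array}{llll}
\nu_j=(2j,0),&i_j=(2j,0),&o_j=(2j+1,0)&\quad(j<0),\\
\nu_j=(2j+1,0),&i_j=(2j+2,1),&o_j=(2j+1,1)&\quad(j\ge0),
\end{array}
\]
and set $\Gamma=\{o_j:j\in\bZ\}$. The next lemma is read off from \eqref{eq:U}.

\begin{lem}\label{lem:cut}
The only links of $\nu_j$ in $G$ are the incoming link $i_j$ and the outgoing link $o_j$, and $|\braket{o_j|U|i_j}|^2=1-\kappa_j^2$. The only link of the node $(-1,0)$ outside $G$ is the outgoing link $(0,0)$. Every other node has all or none of its links in $G$.
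\end{lem}

Hence the non-zero eigenvalues of the flux $U^*QU-Q$ are $-1$ and the non-zero numbers $\pm\kappa_j$.

To \emph{close} $\nu_j$ means to replace the two entries of $S_{\nu_j}$ which cross the cut by $0$, and the other two by their phases (by $1$ if they vanish). This is a finite rank perturbation. Let $\hU$ be the model with all $\nu_j$ closed, and let $T=QUQ+Q^\perp UQ^\perp$. The first part of the next lemma is the wandering subspace argument of \cite{ABJ1}.

\begin{lem}\label{lem:closed}
We have $\hU=S\oplus V_+\oplus V_-$ on $\hil=\hil_s\oplus\hil_+\oplus\hil_-$, where $\hil_+\subset\ran Q$ and $\hil_-\subset\ran Q^\perp$. The vectors $\hU^ne$ form an orthonormal basis of $\hil_s$. They lie in $\ran Q$ for $n<0$ and in $\ran Q^\perp$ for $n\ge0$. Moreover
\[
T=\hU(1-Y),\qquad 0\le Y\le1,\qquad \tr Y\le1+2\sum_j\kappa_j^2 .
\]
\end{lem}

\begin{proof}
We have $Q\hU Q^\perp=0$ and $\hU^*e\in\ran Q$, which locates the vectors $\hU^ne$. Hence $\langle\hU^ne,e\rangle=\langle\hU^{n-1}e,\hU^*e\rangle=0$ for $n\ge1$. The space $\hil_s$ reduces $Q$ and $\hU$, and $[Q,\hU]=-\ket e\bra e\hU$ vanishes on its complement. Finally, $Y$ equals $1-(1-\kappa_j^2)^{1/2}$ on the two incoming links of $\nu_j$, equals $1$ on $U^*e$, and vanishes on the orthogonal complement of these vectors.
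\end{proof}

We shall use the Birman--Krein theorem \cite{BK}: unitaries with trace class difference have unitarily equivalent absolutely continuous parts. Applied to $U$ and $\hU$, it gives the known result for $\kappa\in\ell^1$.

\subsection{Return amplitudes}

For a unitary $V$ and a projection $E$ define on $\ran E$
\[
M(z)=zEV(1-zE^\perp V)^{-1}E,\qquad|z|<1 .
\]
If $E$ projects onto some links, the entries of $M$ are sums over the paths which start at one of these links and stop at their next visit to one of them. Each step has as weight $z$ times the matrix element of $V$. The following facts are standard; see \cite{GVWW}.

\begin{lem}\label{lem:return}
$M(z)$ is a contraction. In finite dimension it is rational, and unitary on $\bS^1$. If $E$ projects onto a unit vector $x$ and $f:=M$, then for almost every $z\in\bS^1$ the absolutely continuous part of the spectral measure of $x$ has positive density at $\bar z$ if and only if $|f(z)|<1$.
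\end{lem}

\begin{proof}
For $x\in\ran E$ the vector $\psi=(1-zE^\perp V)^{-1}x$ satisfies $E\psi=x$ and $zV\psi=\psi-x+Mx$. So $\|Mx\|^2=\|x\|^2-(1-|z|^2)\|\psi\|^2$. In finite dimension this extends to all but finitely many $z\in\bS^1$. In the scalar case $(1-zV)\psi=(1-f)x$, whence
\[
\re\langle x,(1+zV)(1-zV)^{-1}x\rangle=\frac{1-|f|^2}{|1-f|^2}.
\]
Take boundary values, noting that $f\neq1$ almost everywhere because $f(0)=0$.
\end{proof}

For a CC model $U$ let $R(U)=\|f\|_{H^2}^2\in[0,1]$, where $f$ is the return amplitude of $e$. This is the probability that a particle started at $e$, and monitored there, ever returns.

\section{Disorder and spectrum}

Let $(\omega_j)_{j\in\bZ}$ be independent with law $\mu$ on $\bR/2\pi\bZ$. Let $U_\omega$ be the model $U$ with the phase $e^{i\omega_j}$ put on $o_j$.

\begin{thm}\label{thm:main}
Assume one of the following:
\begin{enumerate}
\item[(a)] $\mu$ has a density of bounded variation, and $p=4/3$;
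\item[(b)] $\mu$ has a strictly positive $C^2$ density, and $p=2$.
\end{enumerate}
There is a constant $C_\mu$ such that every CC model $U$ satisfies
\begin{equation}\label{eq:R}
\bE\,R(U_\omega)\le C_\mu\sum_j\kappa_j^p .
\end{equation}
If $\kappa\in\ell^p$, then almost surely $U_\omega$ has $S$ as a direct summand. In particular
\[
\sigma_{ac}(U_\omega)=\bS^1 .
\]
\end{thm}

\begin{rem}
Any further randomness which is independent of $\omega$ can be absorbed into $U$. So the theorem covers independent phases on all links.
\end{rem}

The proof starts with an estimate for phases which depend holomorphically on one common parameter. It is a form of spectral averaging, in the tradition of Lloyd's model \cite{L}.

\begin{prop}\label{prop:avg}
Let $\lambda_j$ be inner functions on the unit disc. Let $\Lambda(\zeta)$ be the diagonal operator equal to $\lambda_j(\zeta)$ on $o_j$ and to $1$ outside $\Gamma$. Then
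\[
\int_{\bS^1}R(\Lambda(\zeta)U)\,d\zeta\le4\sum_{j:\ \kappa_j\ne0}\frac{\kappa_j^2}{1-|\lambda_j(0)|^2}.
\]
\end{prop}

\begin{proof}
Let $P$ project onto $e$. Let $I,O:\ell^2(\bZ)\to\hil$ be the isometries which send the $j$-th basis vector to $\ket{i_j}$ and $\ket{o_j}$. Fix $|z|<1$. For $\Lambda=\Lambda(\zeta)$, $|\zeta|\le1$, put
\[
\psi=(1-zP^\perp\Lambda U)^{-1}e,\qquad f=z\langle e,U\psi\rangle,\qquad v=I^*\psi,\qquad u=zO^*U\psi .
\]
We compare $u$ and $v$ on each side of the cut.

\emph{Below the cut.} For any $(c,v)\in\mathbb C\oplus\ell^2(\bZ)$ the equations
\[
b=ce+z(Q^\perp-P)U(b+Iv),\qquad u=zO^*U(b+Iv)
\]
have a unique solution, and $u=c\,g(z)+\Theta(z)v$ with $g,\Theta$ holomorphic and independent of $\Lambda$. Unitarity of $U$ gives $\|u\|^2+\|b\|^2-|c|^2\le\|b\|^2+\|v\|^2$. So the block row $(g,\Theta)$ is a contraction, and $|g_j|^2+|\Theta_{jj}|^2\le1$. As $\Theta'(0)=O^*UI$, Lemma \ref{lem:cut} yields
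\begin{equation}\label{eq:g}
\|g_j\|_{H^2}^2\le1-|\Theta_{jj}'(0)|^2=\kappa_j^2 .
\end{equation}
By the same lemma, $b=Q^\perp\psi$ solves these equations with $c=1$. Thus $\|u-g\|\le\|v\|$.

\emph{Above the cut.} Lemma \ref{lem:cut} gives
\[
zU(Q\psi-Iv)=(Q\psi-\Lambda Ou)+fe,
\]
where $\Lambda Ou$ is the restriction of $\psi$ to $\Gamma$. Taking norms, $|f|^2+\|v\|^2\le\sum_j|\lambda_ju_j|^2$.

Together the two bounds give
\begin{equation}\label{eq:h}
|f|^2+\sum_j(1-|\lambda_j|^2)|u_j|^2\le\|u\|^2-\|u-g\|^2\le2\re\langle g,u\rangle=:h(\zeta).
\end{equation}
The function $h$ is bounded and harmonic in the disc. It has the radial limit $h(\zeta)$ at almost every $\zeta\in\bS^1$, because $\Lambda$ has strong radial limits and $|z|<1$. Hence $\int|f|^2d\zeta\le h(0)$. By Cauchy--Schwarz and \eqref{eq:h} at $\zeta=0$,
\[
h(0)\le2\Big(\sum_{\kappa_j\neq0}\frac{|g_j(z)|^2}{1-|\lambda_j(0)|^2}\Big)^{1/2}h(0)^{1/2}.
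\]
Solve for $h(0)$, integrate over a circle $|z|=\mathrm{const}$, let its radius tend to $1$, and use \eqref{eq:g}.
\end{proof}

To extract a common parameter from independent phases we decompose their law. For a probability density $q$ on $\bR$ put $J(q)=\int|(\sqrt q)'|^2$.

\begin{lem}\label{lem:mix}
In case (a), $\mu$ is the image modulo $2\pi$ of a mixture $\int q\,d\tau(q)$ of probability densities on $\bR$ with $\int J(q)^{1/3}d\tau(q)<\infty$.

In case (b), $\mu=\int P_a\,d\tau(a)$, where $P_a$ is the harmonic measure of the point $a$ of the unit disc and $\int(1-|a|^2)^{-1}d\tau(a)<\infty$.
\end{lem}

\begin{proof}
(a) Take a smooth dyadic partition $\sum_{k\in\bZ}\chi_k^2=1_{(0,1)}$ accumulating at both endpoints. Here $\chi_k\ge0$ has support of length $O(2^{-|k|})$, and $\chi_k'=O(2^{|k|})$. It writes the uniform law on $(0,1)$ as a mixture for which the mean of $J^{1/3}$ is
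\[
\sum_k\Big(\int\chi_k^2\Big)^{2/3}\Big(\int|\chi_k'|^2\Big)^{1/3}\le C\sum_k2^{-|k|/3}<\infty .
\]
For an interval of length $l$ this mean is $C'l^{-2/3}$, by scaling.

Regard the density $\rho$ of $\mu$ as a lower semicontinuous function on $\bR$ supported in $[0,2\pi]$, and write $\rho=\int_0^\infty1_{\{\rho>y\}}dy$. If $\{\rho>y\}$ has $n(y)$ components, then $\int n(y)\,dy=\frac12\mathrm{Var}\,\rho$. A component of length $l$ contributes $C'l^{1/3}\le C'(2\pi)^{1/3}$. So the total mean is finite.

(b) Write the density as $\rho=1+\sum_{k\ge1}c_k\cos(k\omega+\alpha_k)$ with $c_k\ge0$. Since $\rho\in C^2$, we have $\sum kc_k<\infty$. The function $\rho_k=c_k(2+\cos(k\omega+\alpha_k))$ is the Poisson integral at radius $2^{-1/k}$ of $2c_k(1+\cos(k\omega+\alpha_k))\ge0$. It is therefore a mixture of measures $P_a$, of mass $2c_k$, with $(1-|a|^2)^{-1}=O(k)$.

Choose $K$ with $3\sum_{k>K}c_k<\min\rho$. Then $\rho-\sum_{k>K}\rho_k$ is a strictly positive trigonometric polynomial. Hence it is the Poisson integral of another one, at some radius close to $1$.
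\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The bound \eqref{eq:R} in case (b).} Take independent $a_j$ with law $\tau$ and independent uniform $\xi_j\in\bS^1$. Put $\lambda_j(\zeta)=(a_j+\xi_j\zeta)/(1+\bar a_j\xi_j\zeta)$. For each $\zeta\in\bS^1$ these variables have the joint law of the $e^{i\omega_j}$, and $\lambda_j(0)=a_j$. Take expectations in Proposition \ref{prop:avg}.

\emph{The bound \eqref{eq:R} in case (a).} First draw independent densities $q_j$ from $\tau$, then independent $\omega_j$ with densities $q_j$. Let $\bE_q$ be the expectation given the $q_j$, and put
\[
J_j=J(q_j),\qquad v_j=(\kappa_j^2/J_j)^{1/3}.
\]
For $\phi\in\bR$ we have $\|\sqrt{q_j}-\sqrt{q_j(\cdot-\phi v_j)}\|_2^2\le\phi^2v_j^2J_j$. These squared Hellinger distances are subadditive for product measures, as in \cite{K}. Any two densities satisfy $q\le2q'+2(\sqrt q-\sqrt{q'})^2$, and $0\le R\le1$. Therefore
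\begin{equation}\label{eq:hell}
\bE_qR(U_\omega)\le2\,\bE_qR(U_{\omega+\phi v})+2\phi^2\sum_jv_j^2J_j .
\end{equation}
Finite products suffice here, since each Taylor coefficient of $f$ depends on finitely many phases.

Apply Proposition \ref{prop:avg} to $\lambda_j(\zeta)=\exp\big(i\omega_j-v_j\frac{1+\zeta}{1-\zeta}\big)$. On the circle this equals $e^{i(\omega_j+\phi v_j)}$ with a standard Cauchy variable $\phi$, and $(1-|\lambda_j(0)|^2)^{-1}\le1+(2v_j)^{-1}$. Integrate \eqref{eq:hell} over $|\phi|\le1$, an event of probability $1/2$. This gives
\[
\bE_qR(U_\omega)\le\sum_{\kappa_j\ne0}\Big(16\kappa_j^2+\frac{8\kappa_j^2}{v_j}+2v_j^2J_j\Big)\le\sum_j\big(16+10J_j^{1/3}\big)\kappa_j^{4/3}.
\]
Averaging over the $q_j$ proves \eqref{eq:R}.

\emph{The spectrum.} Let $Z(U)$ be the measure of the subset of $\bS^1$ on which the absolutely continuous multiplicity of $U$ vanishes. By Lemma \ref{lem:return}, $Z(U)\le R(U)$. Let $U^{(n)}$ be $U$ with the nodes $\nu_j$, $|j|\le n$, closed. The Birman--Krein theorem gives
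\[
Z(U_\omega)=Z(U^{(n)}_\omega)\le R(U^{(n)}_\omega),\qquad\text{while}\qquad\bE R(U^{(n)}_\omega)\le C_\mu\sum_{|j|>n}\kappa_j^p\longrightarrow0 .
\]
So $Z(U_\omega)=0$ almost surely. By the spectral theorem this means that $S$ is a direct summand.
\end{proof}

\section{Models with singular spectrum}

\begin{thm}\label{thm:sharp}
In each of the following cases there is a CC model $U$ with $r_{j,2k}=0$ for all $j<0$, and with the stated property, such that $\sigma_{ac}(U_\omega)=\emptyset$ almost surely.
\begin{enumerate}
\item $\mu$ is arbitrary, and $(\kappa_j)_{j\ge0}$ is any prescribed sequence in $[0,1]$ which is not in $\ell^2$. The conclusion then holds for every choice of phases on all links.
\item $\mu$ has an atom, and $|t_{j,2k}|\le\varepsilon_j$ for all $j\ge1$ and $k\in\bZ$. Here $(\varepsilon_j)$ is any prescribed non-increasing sequence with $\sum\varepsilon_j=\infty$.
\item $\mu$ vanishes on an open arc, and $\kappa\in\ell^p$ for every $p>4/3$.
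\end{enumerate}
\end{thm}

Taking a point mass in case 2, and using \cite{ABJ2} for sufficiency, we obtain the optimal deterministic form of the theorem of \cite{ABJ1}.

\begin{cor}
Let $\varepsilon_j\ge0$ be non-increasing. The bounds $|r_{-j,2k}|,|t_{j,2k}|\le\varepsilon_j$ for $j\ge1$, $k\in\bZ$, force $\sigma_{ac}(U)\neq\emptyset$ if and only if $\sum\varepsilon_j<\infty$. They then force $\sigma_{ac}(U)=\bS^1$.
\end{cor}

\subsection{Nested arches}

All matrices in this section have $q=1$ and $r,t\ge0$; phases are put on the links afterwards. Start from $t=1$ for $j<0$ and $t=0$ for $j\ge0$. The links $(0,k)$ then form a \emph{line} which is traversed downwards. All other links belong to closed cycles of length four. On the right these are the plaquettes
\[
\Pi(j,k):\quad(2j,2k)\to(2j,2k-1)\to(2j-1,2k-1)\to(2j-1,2k)\to(2j,2k),
\]
$j\ge1$. The node $(2j,2k)$ lies between $\Pi(j,k)$ and $\Pi(j+1,k)$. The node $(2j-1,2k)$ lies between $\Pi(j,k)$ and $\Pi(j,k+1)$. The node $(0,2k)$ lies between the line and $\Pi(1,k)$. To \emph{join} two neighbours with amplitude $t$ is to assign this value to the node between them.

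An \emph{arch} of height $h$ is a finite set of plaquettes, containing $\Pi(1,\pm h)$, some of which are joined to each other. It is joined to the line only at its two \emph{feet}, the nodes $(0,\pm2h)$. We use disjoint arches of heights $3\le h_1<h_2<\cdots$, where the $n$-th arch is determined by $n$ and $h_n$. Let $\gamma_n(z)$ be the sum over the paths from the link $(0,-2h_n)$ to the link $(0,2h_n-1)$ whose intermediate links lie in the $n$-th arch. It is the amplitude for being carried back upstream. By Lemma \ref{lem:return}, applied to the arch with its two exits identified with its two entrances, $|\gamma_n|\le1$.

The next lemma adapts Pearson's method of sparse barriers \cite{P1}.

\begin{lem}\label{lem:sparse}
The heights can be chosen so that the following holds for every choice of phases on the links. If $\sum_n|\gamma_n(z)|^2=\infty$ for almost every $z\in\bS^1$, then the model has no absolutely continuous spectrum.
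\end{lem}

\begin{proof}
Let $\Sigma_n$ consist of the links of the first $n$ arches and the links $(0,k)$ with $|k|\le2h_n$. It is entered only at $\mathrm{in}=(0,2h_n)$ and left only towards $\mathrm{out}=(0,-2h_n-1)$. Identifying these two links gives a finite unitary. For $x\in\Sigma_n\setminus\{\mathrm{in}\}$, its return matrix on the pair $(x,\mathrm{in})$ has the entries
\[
f_n:x\to x,\qquad\alpha_n:x\to\mathrm{out},\qquad\alpha_n':\mathrm{in}\to x,\qquad\beta_n:\mathrm{in}\to\mathrm{out},
\]
and is unitary on $\bS^1$.

In particular the squared moduli of the Taylor coefficients of $f_n$ and $\alpha_n$ add up to $1$. They are continuous functions of finitely many phases, so this series converges uniformly by Dini's theorem. Choose $h_{n+1}\ge2h_n$ such that the part of $f_n$ of degree above $h_{n+1}$ has $H^2$ norm at most $2^{-n}$, for all phases and all $x\in\Sigma_n\setminus\{\mathrm{in}\}$.

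Now fix the phases and a link $x$ of the line or of an arch. Let $f$ be its return amplitude in the full model, and let $n$ be large. A returning path which leaves $\Sigma_n$ has more than $h_{n+1}$ steps. Hence $f_n$ differs by at most $2^{-n}$ in $H^2$ from the Taylor polynomial of $f$ of degree $h_{n+1}$. Lacunary partial sums of an $L^2$ Fourier series converge almost everywhere (Kolmogorov; see \cite[Ch.~XIII]{Z}), and their increments are orthogonal. So, almost everywhere on $\bS^1$,
\begin{equation}\label{eq:lac}
f_n\to f\qquad\text{and}\qquad\sum_n|f_{n+1}-f_n|^2<\infty .
\end{equation}

Summing over excursions through the next arch gives
\[
f_{n+1}=f_n+\frac{\alpha_n\alpha_n'\tilde\gamma}{1-\beta_n\tilde\gamma},
\]
where $\tilde\gamma$ is $\gamma_{n+1}$ times a phase and a power of $z$. On $\bS^1$ we have $|\alpha_n\alpha_n'|=1-|f_n|^2$, so
\[
|f_{n+1}-f_n|\ge\tfrac12(1-|f_n|^2)\,|\gamma_{n+1}| .
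\]
With \eqref{eq:lac} and the hypothesis, this forces $|f|=1$ almost everywhere. So $x$ has singular spectral measure. All remaining links lie in invariant subspaces of dimension four.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}, cases 1 and 2]
Let the $n$-th arch be the chain of plaquettes which runs in straight segments through $\Pi(1,h_n)$, $\Pi(n,h_n)$, $\Pi(n,-h_n)$, $\Pi(1,-h_n)$. It crosses the cut only at $\nu_{n-1}$, and $o_{n-1}$ is its only link in $\Gamma$.

1. Join consecutive plaquettes, and the feet, with amplitude $1$, except for the amplitude $\kappa_{n-1}$ at $\nu_{n-1}$. A single path contributes to $\gamma_n$. So $|\gamma_n|=\kappa_{n-1}$ on $\bS^1$, and Lemma \ref{lem:sparse} applies.

2. Join consecutive plaquettes with amplitude $t=t_n:=\min(\frac12,\varepsilon_{2n})$. The nodes used have $j<2n$, so the required bounds hold. Put
\[
r=\sqrt{1-t^2},\qquad\sigma=\sqrt{\frac{1-t}{1+t}},\qquad m_r(x)=\frac{r-x}{1-rx},
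\]
so that $m_r(\sigma)=\sigma$. Join the feet, which lie in column $0$, with amplitude $\sqrt{1-\sigma^2}$. Choose the phases so that each link of the arch carries $e^{-i\theta_n}$ when $\omega_{n-1}$ equals the atom. On this event, and for $z=e^{i\theta}$, a turn around a plaquette collects the factor $w=e^{i\delta}$ with $\delta=4(\theta-\theta_n)$.

Consider a node with parameters $r,t$ between two tracks. If the second track leads back to the node with total weight $x$, the amplitude for continuing on the first is
\begin{equation}\label{eq:loop}
r-\frac{t^2x}{1-rx}=m_r(x).
\end{equation}
Let $F(x)=w\,m_r(x)$, and let $K$ be the number of plaquettes. The loop at the upper foot has weight $w\sigma=F(\sigma)$. By induction, the amplitude for passing the lower foot along the line has modulus $|m_\sigma(F^K(\sigma))|$. With $d$ the hyperbolic distance in the disc, conservation of probability gives
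\[
|\gamma_n|^2=1-|m_\sigma(F^K(\sigma))|^2=\cosh^{-2}\big(\tfrac12d(\sigma,F^K(\sigma))\big).
\]

Suppose $|\delta|\le t$. Put $c=\cos(\delta/2)$ and $v=\sqrt{c^2-r^2}\in[t/2,t]$. The hyperbolic isometry $F$ has the fixed point $x_*=e^{i\delta/2}\sqrt{(c-v)/(c+v)}$. We have $t/2\le1-|x_*|^2\le3t$ and $t\le1-\sigma^2\le2t$, so $|x_*-\sigma|\le4t$. Hence
\[
\cosh d(\sigma,x_*)=1+\frac{2|x_*-\sigma|^2}{(1-|x_*|^2)(1-\sigma^2)}\le65 .
\]
Since $d(\sigma,F^K(\sigma))\le2d(\sigma,x_*)$, we get $|\gamma_n|\ge1/65$ for every $K$.

As $\sum t_n=\infty$, the arcs $|\theta-\theta_n|\le t_n/4$ can be laid end to end so as to cover each point infinitely often. By the second Borel--Cantelli lemma and Fubini's theorem, the hypothesis of Lemma \ref{lem:sparse} holds almost surely.
\end{proof}

\subsection{Coherent leakage and the exponent $4/3$}

Assume that $\mu$ vanishes on an open arc. Let $\xi$ have the law of $e^{i(\omega_0+\omega_*)}$, with the constant $\omega_*$ chosen so that $\xi$ is bounded away from $1$. The number $g=\bE(1-\xi)^{-1}$ has real part $1/2$, so it is not zero. For small $u,\eta>0$ and large $N$ put
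\begin{equation}\label{eq:scale}
a=\frac{\pi}{4|g|\sinh u\cosh u},\qquad s=\Big(\frac\eta N\Big)^{1/4},\qquad\varkappa=\frac a{Ns}=a\eta^{-1/4}N^{-3/4}.
\end{equation}

A \emph{ladder} occupies $N+1$ consecutive columns of plaquettes, which we number $j=1,\dots,N+1$. It is built as follows.
\begin{itemize}
\item The plaquettes $\Pi(j,2)$ form the upper rail, and the $\Pi(j,0)$ form the lower rail. Along each rail, neighbours are joined with amplitude $1/\cosh2u$.
\item For $j\le N$, the plaquette $\Pi(j,1)$ is joined to $\Pi(j,2)$ with amplitude $s$, and across the cut to $\Pi(j,0)$ with amplitude $\varkappa$. Its link in $\Gamma$ receives the extra phase $e^{i\omega_*}$. So it carries a copy $\xi_j$ of $\xi$.
\item For $j\le N$, the plaquette $\Pi(j,-1)$ is joined to $\Pi(j,0)$ with amplitude $s$. One of its links carries an auxiliary copy $\xi_j'$ of $\xi$. This gives the two rails the same mean dispersion.
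\item One link in the last plaquette of each rail carries an auxiliary uniform phase $\chi_\pm$.
\end{itemize}
All these random variables are independent. For a solution of the stationary equations $\psi=zU_\omega\psi$ in the ladder, denote the amplitudes in the rows $4,3,0,-1$ by $R_+,L_+,R_-,L_-$. They are the right and left movers of the two rails.

\begin{lem}\label{lem:ladder}
There are $u,\eta,\delta>0$ and $N_0$, depending only on $\mu$, such that for $N\ge N_0$ and $z=e^{i\theta}$, $|\theta|\le\delta$, the following has probability at least $1/4$. Every stationary solution with $R_+=0$ at the left end satisfies $|L_+|\ge\frac12|R_-|$ there.
\end{lem}

\begin{proof}
Constants may depend on $\mu$ and $u$, but not on $\eta\le1$. The symbol $o(1)$ refers to $N\to\infty$, $\theta\to0$ at fixed $u,\eta$, and is uniform in the disorder.

\emph{One column.} Let primes on $R_\pm,L_\pm$ denote the values at abscissa $2j$, and no primes those at $2j-1$. Put $\sigma=\sqrt{1-s^2}$, $r=\sqrt{1-\varkappa^2}$, $w=z^4\xi_j$ and $w'=z^4\xi_j'$. Eliminating $\Pi(j,\pm1)$ by \eqref{eq:U} and \eqref{eq:loop} gives
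\begin{align*}
R_+'&=zR_+,&L_+&=z\,m_\sigma(rw)L_+'+\frac{s\varkappa z^3\xi_j}{1-\sigma rw}R_-,\\
L_-&=z\,m_\sigma(w')L_-',&R_-'&=z\,m_r(\sigma w)R_-+\frac{s\varkappa z^3}{1-\sigma rw}L_+' .
\end{align*}
The denominators are bounded away from zero, and $\varkappa^2=o(1)/N$. Also $m_\sigma(x)-1=-(1-\sigma)(1+x)/(1-\sigma x)$. So the map from $(R_+,L_+,R_-,L_-)$ to the primed values is
\[
\diag(z,\bar zy_j,z,\bar zy_j')+\frac aN\big(K_j+o(1)\big).
\]
Here $y_j=1/m_\sigma(w)$ and $y_j'=1/m_\sigma(w')$ are unimodular, identically distributed and equal to $1+O(s^2)$, and
\[
K_j(R_+,L_+,R_-,L_-)=\Big(0,\ \frac{R_-}{1-\bar\xi_j},\ \frac{L_+}{1-\xi_j},\ 0\Big).
\]
The step from abscissa $2j$ to $2j+1$ acts on each rail by
\[
H_z=\begin{pmatrix}-z\cosh2u&\sinh2u\\-\sinh2u&\bar z\cosh2u\end{pmatrix}.
\]

Let $M_j$ be the product of the two steps. The $M_j$ are independent, with a common mean $\overline M$. Since $1-|\bE y_j|^2=\mathrm{Var}\,y_j=O(\eta/N)$,
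\begin{equation}\label{eq:mean}
\bE\|M_j-\overline M\|^2\le\frac{C\eta+o(1)}N,\qquad\overline M=M_0\Big(1+\frac XN\Big),\qquad X=a\,\bE K_j+O(\eta)+o(1).
\end{equation}
Here $M_0$ acts on each rail by the same matrix $H_z\diag(z,\bar z\,\bE y_j/|\bE y_j|)=H_1+o(1)$.

\emph{The mean evolution.} The matrix $H_1$ has the eigenvectors $v_1=(\cosh u,\sinh u)$ and $v_2=(\sinh u,\cosh u)$, with eigenvalues $-1$ and $1$. On each rail $M_0$ preserves $|R|^2-|L|^2$, so its spectrum is invariant under $\lambda\mapsto1/\bar\lambda$. Hence $M_0=\lambda_1P_1+\lambda_2P_2$ with unimodular $\lambda_1\to-1$ and $\lambda_2\to1$. The projections $P_i$ tend to those of $H_1\oplus H_1$.

Put $X_d=P_1XP_1+P_2XP_2$. As $\lambda_1$ and $\lambda_2$ stay apart, the equation $M_0^{-1}BM_0-B=X-X_d$ has a bounded solution $B$. Conjugation by $1+B/N$ turns $\overline M$ into $M_0(1+X_d/N)+O(N^{-2})$. Since $X_d$ commutes with $M_0$,
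\begin{equation}\label{eq:avg}
\overline M^{\,n}=M_0^n\,e^{nX_d/N}+O(1/N),\qquad0\le n\le N .
\end{equation}
On the vectors $(c_+v_i,c_-v_i)$, $i=1,2$, the operator $X_d$ acts, up to $O(\eta)+o(1)$, by
\[
(-1)^{i+1}a\sinh u\cosh u\begin{pmatrix}0&-\bar g\\ g&0\end{pmatrix}.
\]
By \eqref{eq:scale}, the exponential of this matrix is a unitary whose entries all have modulus $2^{-1/2}$.

\emph{Fluctuations.} Let $\mathcal M_n=M_n\cdots M_1$. In
\[
\mathcal M_n-\overline M^{\,n}=\sum_{j\le n}\overline M^{\,n-j}(M_j-\overline M)\mathcal M_{j-1}
\]
the summands are martingale differences, hence orthogonal in mean square. By \eqref{eq:mean}, \eqref{eq:avg} and Gronwall's inequality, $\bE\|\mathcal M_N-\overline M^{\,N}\|_{HS}^2\le C\eta+o(1)$.

\emph{Conclusion.} Fix a small absolute constant $\epsilon$. The basis $v_1,v_2$ tends to the standard one as $u\to0$. Choose $u$, then $\eta$, then $N_0$ and $\delta$. We can arrange that with probability at least $1/2$ the matrix $\mathcal M_N$ is within $\epsilon$ of a deterministic matrix $O_1\oplus O_2$. Here $O_1$ acts on $R=(R_+,R_-)$ and $O_2$ on $L=(L_+,L_-)$, and both are unitaries with entries of modulus $2^{-1/2}$.

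At the right end $L=\chi R$, with $\chi=z^3\diag(\chi_+,\chi_-)$. At the left end we therefore have $L=(O_2^{-1}\chi O_1+O(\epsilon))R$, with an absolute constant in the error. The $(+,-)$ entry of $O_2^{-1}\chi O_1$ is half the sum of two independent uniform phases. Its modulus is at least $2^{-1/2}$ with probability $1/2$, independently of $\mathcal M_N$. For small $\epsilon$ the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}, case 3]
Let $N_n=2^nN_0$, $j_1=1$ and $j_{n+1}=j_n+N_n+2$. The $n$-th arch consists of a ladder in the columns $j_n+1,\dots,j_n+N_n+1$ and of two chains of plaquettes. The upper chain runs through $\Pi(1,h_n)$, $\Pi(j_n,h_n)$, $\Pi(j_n,2)$. The lower one runs through $\Pi(1,-h_n)$, $\Pi(j_n,-h_n)$, $\Pi(j_n,0)$. Each chain is joined with amplitude $1$ internally, to the line, and to its rail. These arches are disjoint.

The chains transmit perfectly. So, for all but finitely many $z\in\bS^1$, $|\gamma_n(z)|$ equals $|L_+|$ at the left end for a stationary solution with $R_+=0$ and $|R_-|=1$ there.

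Put the further phase $e^{-i\theta_n}$ on all links of the $n$-th arch, where $\theta_n$ runs periodically through a finite $\delta$-net of the circle. This replaces $\theta$ by $\theta-\theta_n$ in Lemma \ref{lem:ladder}. Different ladders are independent. By the second Borel--Cantelli lemma and Fubini's theorem, almost surely $\limsup_n|\gamma_n(z)|\ge1/2$ for almost every $z$. By Fubini's theorem again, the auxiliary phases can be fixed so that this holds for almost every $\omega$. Now apply Lemma \ref{lem:sparse}. Finally,
\[
\sum_j\kappa_j^p=C\sum_nN_n^{1-3p/4}<\infty\qquad\text{for }p>4/3.\qedhere
\]
\end{proof}

\section{Rotation invariant case}\label{sec:rot}

Let $\kappa\in\ell^2$. For $\lambda\in\bS^1$ put $U_\lambda=(\lambda Q+Q^\perp)U$, and define $\hU_\lambda$ and $T_\lambda$ in the same way. Let $\bU,\bhU,\bT$ be the corresponding fibered operators on $\cK=L^2(\bS^1;\hil)$. We also write $\lambda$ for multiplication by the variable, and regard $\hil$ as the constants in $\cK$.

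Let $\cK_{ac}$ consist of the $\Psi$ with $\Psi(\lambda)\in\hil_{ac}(U_\lambda)$ almost everywhere. By disintegration, these are the vectors whose joint spectral measure for the commuting pair $(\lambda,\bU)$ is absolutely continuous on the torus. Define $\widehat\cK_{ac}$ likewise.

\begin{thm}\label{thm:complete}
The wave operators $\Omega_\pm=\slim_{n\to\pm\infty}\bU^{-n}\bhU^n$ exist on $\widehat\cK_{ac}$ and have range $\cK_{ac}$. Consequently, for almost every $\lambda$,
\[
(U_\lambda)_{ac}\cong(\hU_\lambda)_{ac}\cong S\oplus\lambda(V_+)_{ac}\oplus(V_-)_{ac}.
\]
Moreover there is $w\in\cK$ such that $(U_\lambda^nw(\lambda))_{n\in\bZ}$ is orthonormal for almost every $\lambda$, and
\[
\lim_{n\to-\infty}\|Q^\perp\bU^nw\|=0,\qquad\lim_{n\to+\infty}\|Q\bU^nw\|=0 .
\]
\end{thm}

\begin{rem}
If the links of $G$ carry independent uniform phases, multiplication by $\lambda Q+Q^\perp$ does not change the law of the model. The model and its closed version then have unitarily equivalent absolutely continuous parts almost surely.
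\end{rem}

We first use that $\bU$ dilates the diagonal blocks of $U$, in the sense of \cite{SNF}. Put $\iota=0$ if $x\in\ran Q^\perp$, and $\iota=1$ if $x\in\ran Q$. The extreme coefficients of the polynomial $\lambda\mapsto U_\lambda^n$ are $(Q^\perp U)^n$ and $(QU)^n$. Therefore, with the left side taken in $\cK$,
\begin{equation}\label{eq:dil}
\langle\lambda^{\iota n}y,\bU^nx\rangle=\langle y,T^nx\rangle,\qquad y\in\hil,\ n\ge0 .
\end{equation}

\begin{lem}\label{lem:dil}
Let $x$ lie in $\ran Q$ or in $\ran Q^\perp$.
\begin{enumerate}
\item $W=\slim_{n\to\infty}\bU^{-n}\bT^n$ exists. It is a contraction commuting with $\lambda$, and
\[
\bU W=W\bT,\qquad\|(W-1)x\|^2=\|x\|^2-\lim_n\|T^nx\|^2 .
\]
\item If $x,\hU x,\dots,\hU^nx$ lie on the same side of the cut, then
\[
\|(\bU^n-\bhU^n)x\|^2\le4\sum_{0\le k<n}\|Y^{1/2}\hU^kx\|^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
1. For $0\le k\le l$, \eqref{eq:dil} gives $\|\bU^{-l}\bT^lx-\bU^{-k}\bT^kx\|^2=\|T^kx\|^2-\|T^lx\|^2$. The vectors $\lambda^mx$ span $\cK$, so all claims follow.

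2. By \eqref{eq:dil} the left side is $2\Delta$, where
\[
\Delta=\|x\|^2-\re\langle\hU^nx,T^nx\rangle=\re\sum_{k<n}\langle\hU^kx,YT^kx\rangle .
\]
Since $Y\le1-T^*T$, we have $\sum_{k<n}\|Y^{1/2}T^kx\|^2\le\|x\|^2-\|T^nx\|^2\le2\Delta$. The last step is the inequality $\|\hU^nx-T^nx\|^2\ge0$. Cauchy--Schwarz now gives $\Delta\le2\sum_{k<n}\|Y^{1/2}\hU^kx\|^2$.
\end{proof}

The main step says that absolutely continuous states eventually stop crossing the cut.

\begin{prop}\label{prop:stop}
For $\Psi\in\cK_{ac}$ we have $(W-1)\bU^s\Psi\to0$ as $s\to\infty$.
\end{prop}

\begin{proof}
We may assume that $\|\Psi\|=1$ and that its joint spectral density is at most $c$. Bessel's inequality then gives, for every Hilbert--Schmidt operator $Z$ defined on $\cK$,
\begin{equation}\label{eq:bessel}
\sum_{m,s\in\bZ}\|Z\lambda^{-m}\bU^s\Psi\|^2\le c\|Z\|_{HS}^2 .
\end{equation}

\emph{A random path.} Expand $\bU^s\Psi=\sum_m\lambda^m\psi(m,s-m)$, and put $a=Q\psi$, $b=Q^\perp\psi$. Then
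\[
U\big(a(m,n)+b(m,n)\big)=a(m+1,n)+b(m,n+1).
\]
Give the edge $(m-1,n)\to(m,n)$ the weight $\|a(m,n)\|^2$, and the edge $(m,n-1)\to(m,n)$ the weight $\|b(m,n)\|^2$. This flow is conserved at each vertex, and its total across each antidiagonal is $1$. So there is a Markov path $(m_s,n_s)_{s\in\bZ}$, stepping right or up, which uses each edge with probability equal to its weight. The path enters a given column or row at most once, so
\begin{equation}\label{eq:once}
\sum_n\|a(m,n)\|^2\le1,\qquad\sum_m\|b(m,n)\|^2\le1 .
\end{equation}
This holds for every unit vector of $\cK$.

Let $D=Q^\perp UQ^\perp$ and $C=Q^\perp UQ$, which is Hilbert--Schmidt. Iteration gives
\begin{equation}\label{eq:duh}
b(m,n)=D^Lb(m,n-L)+\sum_{k=1}^LD^{k-1}C\,a(m,n-k).
\end{equation}
The block row $(D^{k-1}C)_{k\le L}$ is a contraction, because $CC^*+DD^*=Q^\perp$.

\emph{The path is eventually straight.} Let $p_\infty$ be the probability that both $m_s$ and $n_s$ tend to $+\infty$. The quantity $F(M,n)=\sum_{m\ge M}\|b(m,n)\|^2$ is the probability of stepping up into row $n$ at a column $m\ge M$. By Fatou's lemma, $\liminf_{n\to\infty}F(M,n)\ge p_\infty$ for each $M$. Also $\sup_{n\le0}F(M,n)\to0$ as $M\to\infty$, since along any path the up-steps into rows $n\le0$ occur in columns bounded above.

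Let $E\le Q$ be a finite rank projection, and split $a=Ea+(1-E)a$ in \eqref{eq:duh}. The second part contributes $Z_L\lambda^{-m}\bU^{m+n}\Psi$, where
\[
Z_L\Xi=\sum_{k=1}^LD^{k-1}C(1-E)\,a_\Xi(0,-k)
\]
and $a_\Xi$ is the field $a$ of the vector $\Xi\in\cK$. By \eqref{eq:once}, $\|Z_L\|_{HS}^2\le L\|C(1-E)\|_{HS}^2$. For $1\le n\le L$ we obtain
\[
\tfrac13F(M,n)\le\sup_{k\le0}F(M,k)+\sum_{m\ge M,\ k\in\bZ}\|Ea(m,k)\|^2+\sum_m\|Z_L\lambda^{-m}\bU^{m+n}\Psi\|^2 .
\]
By \eqref{eq:bessel}, the middle term is the tail of a convergent series, and the average of the last term over $1\le n\le L$ is at most $c\|C(1-E)\|_{HS}^2$. Take this average, then let $L\to\infty$ and $M\to\infty$. We get $p_\infty\le3c\|C(1-E)\|_{HS}^2$. As $E$ is arbitrary, $p_\infty=0$.

\emph{Conclusion.} The limit $\beta_m=\lim_{n\to\infty}\|b(m,n)\|^2$ is the probability of ending in column $m$. Likewise $\alpha_n=\lim_{m\to\infty}\|a(m,n)\|^2$ is the probability of ending in row $n$. We have shown that $\sum\beta_m+\sum\alpha_n=1$. So, for large $M$ and then large $s$, the vector $\bU^s\Psi$ is as close as we wish to
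\[
\sum_{|m|\le M}\lambda^mb(m,s-m)+\sum_{|n|\le M}\lambda^{s-n}a(s-n,n).
\]
By \eqref{eq:duh} and \eqref{eq:once},
\[
\sup_L\|b(m,n+L)-D^Lb(m,n)\|^2\le\sum_{k\ge n}\|a(m,k)\|^2\longrightarrow0\qquad(n\to\infty).
\]
Since $\|b(m,n)\|^2\to\beta_m$, Lemma \ref{lem:dil}.1 gives $(W-1)b(m,n)\to0$. The same argument with the two sides exchanged gives $(W-1)a(m,n)\to0$ as $m\to\infty$.
\end{proof}

We also need Pearson's theorem \cite{P2} in discrete time, and recall its proof.

\begin{lem}\label{lem:pearson}
Let $V,V'$ be unitary, let $J$ be bounded, and let $JV-V'J$ be trace class. Then $V'^{-n}JV^nx$ converges as $n\to\infty$ for every $x\in\hil_{ac}(V)$.
\end{lem}

\begin{proof}
Assume that $x$ has spectral density at most $c$. Write $JV-V'J=K_1^*K_2$ with Hilbert--Schmidt factors. For $s<t$ the operator $Z=V'^{-t}JV^t-V'^{-s}JV^s$ is compact, so $y_k=V'^{-k}ZV^kx\to0$. Hence
\[
\|Zx\|^2\le2\sum_{k\ge0}|\langle y_k,y_{k+1}-y_k\rangle|\le2\sum_{l\in\{s,t\}}\sum_{k\ge0}|\langle K_1V'^{\,l+1}ZV^kx,K_2V^{l+k}x\rangle| .
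\]
By Bessel's inequality this is at most $8\sqrt c\,\|J\|\|K_1\|_{HS}(\sum_{k\ge s}\|K_2V^kx\|^2)^{1/2}$, which tends to $0$ as $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
\emph{Existence.} Write $(V_\pm)_{ac}$ as direct sums of multiplication operators on spaces $L^2(A_\alpha)$, $A_\alpha\subset\bS^1$. Let $x_\alpha\in\hil_\pm$ correspond to $1_{A_\alpha}$, and add the vector $x_0=e$. By Parseval's identity,
\begin{equation}\label{eq:frame}
\sum_\alpha\sum_{k\in\bZ}\|Y^{1/2}\hU^kx_\alpha\|^2\le\tr Y<\infty .
\end{equation}
For $k<l$, Lemma \ref{lem:dil}.2 gives
\begin{equation}\label{eq:cauchy}
\|\bU^{-l}\bhU^lx_\alpha-\bU^{-k}\bhU^kx_\alpha\|^2\le4\sum_{k\le j<l}\|Y^{1/2}\hU^jx_\alpha\|^2,
\end{equation}
provided $k$ and $l$ have the same sign when $\alpha=0$. The vectors $\lambda^m\bhU^kx_\alpha$ span $\widehat\cK_{ac}$. So $\Omega_\pm$ exist. They are isometries which intertwine $(\lambda,\bhU)$ with $(\lambda,\bU)$.

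\emph{Completeness.} The operator $W$ is fibered, and $W^*=\bT^*W^*\bU$. Hence
\[
\hU_\lambda W_\lambda^*-W_\lambda^*U_\lambda=\hU_\lambda(T_\lambda-\hU_\lambda)^*W_\lambda^*U_\lambda
\]
is trace class. By Lemma \ref{lem:pearson} and dominated convergence, $\bhU^{-n}W^*\bU^n\Psi$ converges for $\Psi\in\cK_{ac}$. As $W$ is a contraction, $\|(W^*-1)\Xi\|^2\le2\|\Xi\|\,\|(W-1)\Xi\|$. So Proposition \ref{prop:stop} shows that $\bhU^{-n}\bU^n\Psi$ converges too. The limit has the same joint spectral measure as $\Psi$, and $\Omega_+$ maps it to $\Psi$.

This argument used only that $[Q,U]$ is Hilbert--Schmidt and that $\hU-T$ is trace class. It therefore applies to $U^*$ and $\hU^*$. Conjugation by $\lambda Q+Q^\perp$ turns $U_\lambda^*$ and $\hU_\lambda^*$ into $(U^*)_{\bar\lambda}$ and $(\hU^*)_{\bar\lambda}$. Hence $\Omega_-$ is complete as well. Passing to fibres gives the unitary equivalence.

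\emph{The transmitted channel.} The $x_\alpha$ generate mutually orthogonal cyclic subspaces for $(\lambda,\bhU)$. The spectral measure of each is Lebesgue measure on a subset of the torus, and for $x_0$ this subset is the whole torus. So $\widehat\cK_{ac}$ is a direct integral over the torus, with fibres $\mathbb C\oplus\mathfrak h_+\oplus\mathfrak h_-$ corresponding to $\hil_s,\hil_+,\hil_-$. The non-zero values of the $x_\alpha$ form an orthonormal basis of each fibre.

The unitary $\mathcal S=\Omega_+^*\Omega_-$ acts fibrewise. By \eqref{eq:frame} and \eqref{eq:cauchy},
\[
\iint\|\mathcal S-1\|_{HS}^2=\sum_\alpha\|(\Omega_--\Omega_+)x_\alpha\|^2\le4+4\tr Y .
\]
Thus almost everywhere the block of $\mathcal S$ from $\mathbb C\oplus\mathfrak h_+$ to $\mathfrak h_+$ is a compact perturbation of the coordinate projection. It has Fredholm index $1$, and hence a non-trivial kernel.

Choose a measurable field $v$ of unit vectors in these kernels, and put $w=\Omega_-v=\Omega_+\mathcal Sv$. The joint spectral measure of $w$ is Lebesgue measure on the torus, which is the asserted orthonormality. As $n\to-\infty$, $\bU^nw$ approaches $\bhU^nv$, and $v$ has values in $\hil_s\oplus\hil_+$. As $n\to+\infty$ it approaches $\bhU^n\mathcal Sv$, and $\mathcal Sv$ has values in $\hil_s\oplus\hil_-$. The two limits now follow from Lemma \ref{lem:closed}.
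\end{proof}

\begin{thebibliography}{99}
\bibitem{ABJ1} J. Asch, O. Bourget, A. Joye, Chirality induced interface currents in the Chalker Coddington model, J. Spectr. Theory 9 (2019); arXiv:1708.02120.
\bibitem{ABJ2} J. Asch, O. Bourget, A. Joye, On stable quantum currents, J. Math. Phys. 61 (2020). Numbering as in arXiv:1906.08181, Engineering stable quantum currents at bulk boundaries.
\bibitem{BY} S. Becker, M. Yang, Don't mind the gap: absolutely continuous edge spectrum in a mobility gap, arXiv:2609.25000.
\bibitem{BK} M. Sh. Birman, M. G. Krein, On the theory of wave operators and scattering operators, Dokl. Akad. Nauk SSSR 144 (1962).
\bibitem{BMST} O. Bourget, G. Moreno, C. Sadel, A. Taarabt, On absolutely continuous spectrum for one-channel unitary operators, arXiv:2405.08898.
\bibitem{BL} J. Breuer, Y. Last, Stability of spectral types for Jacobi matrices under decaying random perturbations, J. Funct. Anal. 245 (2007).
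\bibitem{CC} J. T. Chalker, P. D. Coddington, Percolation, quantum tunnelling and the integer Hall effect, J. Phys. C 21 (1988).
\bibitem{D} S. A. Denisov, On the preservation of absolutely continuous spectrum for Schr\"odinger operators, J. Funct. Anal. 231 (2006).
\bibitem{GVWW} F. A. Gr\"unbaum, L. Vel\'azquez, A. H. Werner, R. F. Werner, Recurrence for discrete time unitary evolutions, Comm. Math. Phys. 320 (2013).
\bibitem{K} S. Kakutani, On equivalence of infinite product measures, Ann. of Math. 49 (1948).
\bibitem{L} P. Lloyd, Exactly solvable model of electronic states in a three-dimensional disordered Hamiltonian: non-existence of localized states, J. Phys. C 2 (1969).
\bibitem{P1} D. B. Pearson, Singular continuous measures in scattering theory, Comm. Math. Phys. 60 (1978).
\bibitem{P2} D. B. Pearson, A generalization of the Birman trace theorem, J. Funct. Anal. 28 (1978).
\bibitem{SNF} B. Sz.-Nagy, C. Foia\c s, Harmonic Analysis of Operators on Hilbert Space, North-Holland, 1970.
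\bibitem{Z} A. Zygmund, Trigonometric Series, 2nd ed., Cambridge University Press, 1959.
\end{thebibliography}

\end{document}
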